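\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\LS}{{\bf L}\!\cdot\!{\bf S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\begin{document}

\title{Lattice relaxation and vibronic ground state of Fe$^{2+}$
in MgO-type hosts with spin--orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jahn--Teller problem of a high-spin Fe$^{2+}$ ion at a cubic site, such as the Mg site of MgO, is treated analytically, with spin--orbit coupling and any finite number of lattice modes. For linear coupling the adiabatic energy is minimized globally, without a symmetry constraint. Spin--orbit coupling leaves the displacement pattern unchanged and multiplies it by an explicit factor between $1/10$ and $1$. With quantum nuclei and tetragonal coupling, the ground level is proved to be a $\Gamma_{5g}$ triplet for every coupling strength and anharmonicity. When trigonal coupling dominates and is strong enough, the ground level is instead a $\Gamma_{1g}$ singlet: any fixed nonzero spin--orbit constant multiplies the tunneling splitting asymptotically by $-1/3$. Linear Jahn--Teller coupling can therefore change the ground-state symmetry of a cubic ion.
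\end{abstract}

\maketitle

\section{INTRODUCTION}

Substitutional Fe$^{2+}$ in MgO has long been a test case for the Jahn--Teller effect in an orbital triplet. Its resonance and infrared spectra are explained by a $\Gamma_{5g}$ ground level of the $^5T_{2g}$ term, dynamically coupled to the lattice \cite{low,hso}. Korotin {\em et al.} \cite{korotin} obtained the high-spin configuration in the LDA+$U$ scheme and found an axial compression of the O$_6$ octahedron by 0.5\% of the lattice constant. They moved only the nearest oxygen atoms, imposed tetragonal symmetry, and included neither spin--orbit coupling nor nuclear motion. Later work added further first-principles relaxations \cite{larico}, spin Hamiltonians for a given distortion \cite{ferron}, and x-ray evidence for a dynamical tetragonal compression \cite{haupricht}.

Without spin--orbit coupling, the minima of the linear problem are known from \"Opik and Pryce \cite{opik}. Streltsov, Khomskii, and co-workers studied how spin--orbit coupling changes the tetragonal and trigonal minima of $t_{2g}^n$ ions \cite{sk20}. For high-spin Fe$^{2+}$, a mean-field treatment of the spin favors a distortion opposite in sign to the Jahn--Teller one \cite{sk17}.

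For quantum nuclei, linear coupling is generally expected to preserve the symmetry of the electronic ground level. This expectation is often called Ham's rule \cite{ham87}. For spinless triplets it is supported by numerical and strong-coupling studies \cite{caner,obrien}, and Iwahara recently proved it for the single-mode $E\otimes e$ model \cite{iwahara}. The best-known exceptions require icosahedral symmetry \cite{moate} or quadratic coupling \cite{koizumi}. We have found no earlier theorem on the vibronic ground level of a $^5T_2$ ion with spin--orbit coupling, and no report of the level inversion obtained below.

The aim of the present study is to remove the four restrictions of Ref.~\cite{korotin} within the standard vibronic model of the $^5T_{2g}$ term. The results hold for arbitrary force constants, so they do not depend on a density functional or on the size of a supercell.

In Sec.~\ref{sec:model} we specify the model. In Sec.~\ref{sec:geom} the relaxed geometry is determined. Section~\ref{sec:tetra} treats quantum nuclei with tetragonal coupling. In Sec.~\ref{sec:strong} we state the strong-coupling result and analyze the individual wells. The tunneling paths are studied in Sec.~\ref{sec:paths}, and the tunneling splitting is calculated in Sec.~\ref{sec:split}.

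\section{MODEL AND METHOD}
\label{sec:model}

Let $|x\rangle,|y\rangle,|z\rangle$ be the orbital states with the minority-spin electron in $yz$, $zx$, $xy$. They carry the effective orbital moment $(L_c)_{ab}=-i\epsilon_{cab}$, and the spin is $S=2$. Let $Q\in\mathbb R^N$ be the mass-weighted displacements in a cluster or supercell of symmetry $O_h$. With $\hbar=1$,
\begin{equation}
H=-\tfrac12\nabla^2+\tfrac12\,Q\cdot KQ-M(Q)+\lambda\,\LS .
\label{H}
\end{equation}
Here $K$ is positive definite, and $M(Q)$ is a real symmetric $3\times3$ orbital matrix, linear in $Q$. Both respect the cubic symmetry. We measure $Q$ from the relaxed breathing position, so that $M$ is traceless. For Fe$^{2+}$ one has $\lambda>0$, and the lowest level of $\lambda\LS$ is the $J=1$ triplet $\Gamma_{5g}$.

For a real symmetric traceless matrix $q$, write $q_d$ and $q_o$ for its diagonal and off-diagonal parts, and $|q|^2={\rm tr}\,q^2$. By cubic symmetry,
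\begin{equation}
\min_Q\left[\tfrac12Q\cdot KQ-{\rm tr}\,M(Q)q\right]
=-\tfrac32\left(E_e|q_d|^2+E_t|q_o|^2\right).
\label{relax}
\end{equation}
This defines the tetragonal and trigonal Jahn--Teller energies $E_e,E_t\ge0$, summed over all modes. The minimizer $Q[q]$ is linear in $q$, and $M(Q[q])=3(E_eq_d+E_tq_o)$. We assume $E=\max(E_e,E_t)>0$. For a real unit vector $n$ we put
\[
q(n)=|n\rangle\langle n|-\tfrac13,\qquad Q(n)=Q[q(n)] .
\]
Thus $Q(n)$ is the relaxation around the frozen real orbital $n$.

We represent spin-2 states by traceless symmetric matrices $\sigma$, with the trace scalar product and $S_c\sigma=[L_c,\sigma]$. Put $\sigma_{xy}=(|x\rangle\langle y|+|y\rangle\langle x|)/\sqrt2$, and likewise $\sigma_{yz}$ and $\sigma_{zx}$. The diagonal spin states are spanned by
\[
\theta_1=\frac{|z\rangle\langle z|-|x\rangle\langle x|}{\sqrt2},\qquad
\theta_2=\frac{|z\rangle\langle z|-|y\rangle\langle y|}{\sqrt2},\qquad
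\langle\theta_1,\theta_2\rangle=\tfrac12 .
\]
The twofold rotations about the cube axes divide the 15 electronic states into blocks $A,B_x,B_y,B_z$. These are invariant under $\LS$ and under diagonal orbital matrices. Evaluating the commutators gives
\begin{align}
A:\quad&\psi=\alpha_x|x,\sigma_{yz}\rangle+\alpha_y|y,\sigma_{zx}\rangle+\alpha_z|z,\sigma_{xy}\rangle,\nonumber\\
&\langle\LS\rangle=2\,{\rm Re}(\bar\alpha_x\alpha_y+\bar\alpha_y\alpha_z+\bar\alpha_z\alpha_x),\label{blockA}\\
B_z:\quad&\psi=\alpha_x|x,\sigma_{zx}\rangle+\alpha_y|y,\sigma_{yz}\rangle+|z,\theta\rangle,\nonumber\\
&\langle\LS\rangle=-2\,{\rm Re}\,\bar\alpha_x\alpha_y-4\,{\rm Re}\langle\theta,\alpha_x\theta_1+\alpha_y\theta_2\rangle,\label{blockB}
\end{align}
where $\theta$ is any vector in the span of $\theta_1,\theta_2$. The blocks $B_x,B_y$ follow by cyclic permutation. The eigenvalues are $(-1,-1,2)$ in $A$ and $(-3,-1,2,2)$ in each $B$ block, as required for $J=1,2,3$.

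\section{OPTIMIZATION OF THE LATTICE GEOMETRY}
\label{sec:geom}

The adiabatic energy is the lowest eigenvalue of (\ref{H}) without the kinetic term.

{\bf Result 1.} {\em For $\lambda>0$ the global minima of the adiabatic energy are exactly the points
\[
Q=\eta\,Q(n).
\]
Here $n$ is a cube axis if $E_e>E_t$, a body diagonal if $E_t>E_e$, and arbitrary if $E_e=E_t$. The factor $\eta$ is the unique root in $(0,1)$ of
\begin{equation}
3E\eta=\lambda G(\eta),\qquad
G(\eta)=1+\frac{\sqrt3\,(4\eta-1)}{\sqrt{(1-\eta)(1+2\eta)}} .
\label{eta}
\end{equation}
It increases smoothly from $1/10$ to $1$ as $E/\lambda$ runs from $0$ to $\infty$.}

To prove this, let $q$ be the traceless real part of the orbital density matrix of a normalized electronic state $\psi$. By (\ref{relax}), the relaxed energy of $\psi$ is at least
\[
F(\psi)=\lambda\langle\LS\rangle-\tfrac32E|q|^2 .
\]
This functional is invariant under all joint rotations of orbit and spin. Take a minimizer $\psi$ of $F$ and rotate it so that $q$ is diagonal. Any other state satisfies
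\[
F(\psi')=\langle\psi'|\lambda\LS-3Eq|\psi'\rangle+\tfrac32E|q|^2-\tfrac32E|q'-q|^2 .
\]
Hence every ground state of $\lambda\LS-3Eq$ is a minimizer with the same $q$. We may therefore take $\psi$ in a single block.

Let $r_x^2,r_y^2,r_z^2$ be the orbital weights, with $r_a\ge0$ and $r_z$ the largest. In $B_z$ the maximum of $-\langle\LS\rangle$ at given weights is
\[
Y_z=2r_xr_y+4r_z\sqrt{r_x^2+r_xr_y+r_y^2}.
\]
In $A$ it is at most $2(r_xr_y+r_yr_z+r_zr_x)\le Y_z$. For $B_x$, with $(a,b,c)=(r_x,r_y,r_z)$,
\[
Y_z-Y_x=2b(c-a)\left[\frac{2ac+2b(a+c)}{c\sqrt{a^2+ab+b^2}+a\sqrt{c^2+cb+b^2}}-1\right]\ge0,
\]
since the denominator is at most $2ac+b(a+c)$. (For $b=0$ the difference vanishes.) The same holds for $B_y$. The weights therefore minimize
\[
f=-\lambda\left(2p+4\sqrt{ws}\right)-\tfrac32E\left[w^2+(1-w)^2-2p^2-\tfrac13\right],
\]
where $w=r_z^2$, $p=r_xr_y$, and $s=1-w+p$, over the region $0\le w\le1$, $0\le p\le(1-w)/2$.

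We next exclude $r_x\ne r_y$. The point $w=1$ is not a minimum, because a small $r_x$ gains spin--orbit energy in first order. Nor is $p=0$, where $\partial_pf<0$. At an interior minimum we would have, with $\tau=\sqrt{w/s}$,
\[
3Ep=\lambda(1+\tau),\qquad 3E(2w-1)=2\lambda(\tau^2-1)/\tau .
\]
These give $2w-1=2p(\tau-1)/\tau$. Since $w-s=2w-1-p$, it follows that $s\tau(\tau^2-1)=p(\tau-2)$. Together with $0<p<s$, this forces $\tau<1$. But then
\[
(w-r_x^2)(w-r_y^2)=p^2+w(2w-1)=-\frac{3ps\tau(1-\tau)^2}{2-\tau}<0,
\]
although $w$ is the largest weight. Hence $p=(1-w)/2$, that is, $r_x=r_y$.

Thus $q=\eta\,q(n)$ with $\eta=(3w-1)/2\in[0,1)$. Writing $R=(1-\eta)(1+2\eta)$, we have
\[
f=-E\eta^2-\tfrac23\lambda\left(1-\eta+2\sqrt{3R}\right),\qquad
f'=\tfrac23\left[\lambda G(\eta)-3E\eta\right].
\]
Since $G'=\frac92\sqrt3\,R^{-3/2}$, the function $\eta G'-G$ is smallest at $\eta=1/4$, where it equals $\frac23\sqrt6-1>0$. So $G/\eta$ is strictly increasing. It vanishes at $\eta=1/10$ and diverges at $\eta=1$, which gives the statements about (\ref{eta}). Finally, the relaxed energy equals $F$ exactly when $q_o=0$ for $E_e>E_t$, and exactly when $q_d=0$ for $E_t>E_e$. This selects $n$ and completes the proof.

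For a free spin, then, spin--orbit coupling never reverses the sign of the distortion or makes it orthorhombic. It also leaves the boundary between tetragonal and trigonal minima at $E_e=E_t$. A spin--orbit-free relaxation such as that of Ref.~\cite{korotin} corresponds to $\eta=1$, whereas (\ref{eta}) gives $\eta\approx0.18$ at $E=\lambda$ and $\eta\approx0.60$ at $E=2\lambda$.

The orbital splitting at the minimum is $3E\eta=\lambda G(\eta)$. The splitting of 76 meV and the interval $2\lambda\approx33$ meV used in Ref.~\cite{haupricht} would correspond to $\eta\approx0.69$. This only indicates the scale, since that splitting is an effective parameter of a dynamical system.

\section{VIBRONIC GROUND STATE FOR TETRAGONAL COUPLING}
\label{sec:tetra}

When $E_t=0$ the matrix $M$ is diagonal. In this case neither harmonic forces nor linear coupling are needed.

{\bf Result 2.} {\em Let $V_x,V_y,V_z$ be continuous functions on $\mathbb R^N$ that tend to $+\infty$ at infinity and are permuted by $O_h$ like the cube axes. For every $\lambda>0$ the ground level of
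\[
H=-\tfrac12\nabla^2+\sum_aV_a(Q)\,|a\rangle\langle a|+\lambda\,\LS
\]
is exactly threefold degenerate and has symmetry $\Gamma_{5g}$.}

The proof is a positivity argument of the type used by Lieb and Mattis \cite{lieb}. The spectrum is discrete, and $H$ preserves the four electronic blocks. Choose an orthonormal basis of the diagonal spin states in which $\theta_1=(\cos15^\circ,\sin15^\circ)$ and $\theta_2=(\sin15^\circ,\cos15^\circ)$. By (\ref{blockB}), the off-diagonal elements of the potential in $B_z$ are then nonpositive, and the nonzero ones connect all four components. Expanding $e^{-tH}$ in these elements shows that it has a strictly positive kernel in $B_z$. By the Perron--Frobenius theorem \cite{rs}, the lowest state of $B_z$ is nondegenerate and strictly positive. The blocks $B_x$ and $B_y$ have the same spectrum.

Let $(\alpha_x,\alpha_y,\alpha_z)(Q)$ be a real lowest state of $A$. In $B_z$ take the trial state
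\[
|\alpha_x|\,|x,\sigma_{zx}\rangle+|\alpha_y|\,|y,\sigma_{yz}\rangle
+|\alpha_z|\,|z,(\theta_1+\theta_2)/\sqrt3\rangle .
\]
It has the same norm, kinetic energy, and lattice potential energy. Its spin--orbit energy density is
\[
-2\lambda|\alpha_x\alpha_y|-2\sqrt3\,\lambda|\alpha_z|\left(|\alpha_x|+|\alpha_y|\right),
\]
which does not exceed the value given by (\ref{blockA}). If the two energies are equal, the last product vanishes almost everywhere. The trial state is then not strictly positive, and so is not the lowest state of $B_z$. In either case $B_z$ lies strictly below $A$, and the degeneracy is three.

The $J=1$ state in $B_z$ is the positive lowest eigenvector of (\ref{blockB}). The ground level therefore has a nonzero projection onto the $J=1$ states multiplied by $e^{-|Q|^2}$. This projection commutes with $O_h$, and its target is irreducible of dimension three. Hence the ground level is $\Gamma_{5g}$.

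\section{RESULTS FOR STRONG COUPLING}
\label{sec:strong}

We return to (\ref{H}) with both types of modes. We replace $M$ by $gM$ and keep $K$ and $\lambda$ fixed. The symbols $E_e,E_t,E$ refer to $g=1$.

{\bf Result 3.} {\em Let $\lambda\ne0$. For all sufficiently large $g$ the following hold.

(a) If $E_e>E_t$, the ground level is a $\Gamma_{5g}$ triplet.

(b) If $E_t>E_e$, the ground level is a $\Gamma_{1g}$ singlet and the next level is $\Gamma_{5g}$. As $g\to\infty$,
\begin{equation}
\cE(\Gamma_{1g})-\cE(\Gamma_{5g})=\left[-\tfrac13+o(1)\right]\Delta_0 .
\label{main}
\end{equation}
Here $\Delta_0=e^{-[D+o(1)]g^2}$ is the singlet--triplet splitting of the same model without spin, and $D>0$ is the tunneling action defined in Sec.~\ref{sec:paths}.}

For $\lambda>0$ and small $g$ the ground level is $\Gamma_{5g}$ by ordinary perturbation theory. Part (b) thus implies a ground-level crossing at finite coupling.

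The mechanism is as follows. In each well, second-order spin--orbit coupling selects the spin state with zero projection on the well axis \cite{ham65}. A tunneling event is too short for the spin to turn, so its amplitude is multiplied by the overlap of two such states. For two body diagonals this overlap is $-1/3$. The remaining sections turn this picture into a proof.

We rescale $Q\to gQ$ and put $h=g^{-2}$. Then $hH+E$ becomes
\[
\cH=-\tfrac12h^2\nabla^2+W(Q)+h\lambda\,\LS,\qquad
W=\tfrac12Q\cdot KQ+E-M(Q).
\]
Let $V(Q)$ be the lowest eigenvalue of $W$. Below, $c$ and $C$ denote positive constants independent of $h$. Completing the square gives
\begin{equation}
\langle n|W(Q)|n\rangle=\tfrac12[Q-Q(n)]\cdot K[Q-Q(n)]+U(n),
\label{square}
\end{equation}
where $U=\frac32(E_e-E_t)|q_o(n)|^2$ in case (a) and $U=\frac32(E_t-E_e)|q_d(n)|^2$ in case (b). The zeros $\pm n_j$ of $U$ are the three cube axes or the four body diagonals, and they are nondegenerate. Hence $V$ vanishes only at the wells $Q_j=Q(n_j)$, and
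\begin{equation}
V(Q)\ge c\min_j|Q-Q_j|^2 .
\label{quad}
\end{equation}

Near a well, put $Q=Q_j+h^{1/2}y$ and $\Pi=|n_j\rangle\langle n_j|$. Then, exactly,
\[
\cH=3E(1-\Pi)+h^{1/2}W_1(y)+h\left(-\tfrac12\nabla_y^2+\tfrac12y\cdot Ky+\lambda\LS\right),
\]
where $W_1$ is real and linear in $y$, and $\Pi W_1\Pi=0$. Eliminating the two upper orbitals order by order gives the effective operator
\begin{equation}
hT_0+h^{3/2}T_1+h^2T_2+\frac{h^2\lambda^2}{3E}\left[(n_j\cdot{\bf S})^2-6\right]+O(h^{5/2}).
\label{eff}
\end{equation}
The $T_k$ do not involve the spin. Indeed, through order $h^2$ the terms linear in $\lambda$ contain no derivatives. Their coefficients are real parts of matrix elements of ${\bf L}$ between real vectors, and these vanish. The $\lambda^2$ term follows from $\langle n|L_aL_b|n\rangle=\delta_{ab}-n_an_b$. The operator $T_0$ is the harmonic oscillator of $V$ at $Q_j$, and $T_1$ is odd in $y$.

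Perturbation theory about the Gaussian ground state of $T_0$ now produces five approximate eigenfunctions per well. They are polynomials times that Gaussian, have residual $O(h^{5/2})$, and have energies
\begin{equation}
he_1+h^2e_2+\frac{h^2\lambda^2m^2}{3E},\qquad m=0,\pm1,\pm2,
\label{levels}
\end{equation}
where $m$ is the spin projection on $n_j$.

There are no other levels below $h(e_1+c)$, by the usual harmonic-approximation argument \cite{simon}. By (\ref{quad}) and the gap of $W(Q_j)$, states of energy $O(h)$ concentrate at bounded $y$ and in the orbital $n_j$, with bounded kinetic energy in $y$. On such states $\langle\LS\rangle\to0$. Compactness and the min--max principle then show that the eigenvalues of $\cH/h$ converge to those of $T_0$, repeated five times per well.

The lowest group of levels thus consists of the $m=0$ states, one per well, and is separated from the rest by at least $ch^2$. Their spin parts are $\sigma_j=\sqrt{3/2}\,q(n_j)$. In case (a) the state in the $z$ well transforms under $D_{4h}$ like the $xy$ orbital. The three states form $\Gamma_{5g}$, which proves (a).

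In case (b) the four states are permuted by $O_h$ like the body diagonals, and they form $\Gamma_{1g}+\Gamma_{5g}$. It remains to order these two levels.

\section{GEOMETRY OF THE TUNNELING PATHS}
\label{sec:paths}

From now on $E_t>E_e$. Take $n_1=(1,1,1)/\sqrt3$, and let $n_2=(1,-1,-1)/\sqrt3$, $n_3$, $n_4$ be its images under the twofold rotations about the cube axes. Then
\begin{equation}
n_1\cdot n_2=-\tfrac13,\qquad
\langle\sigma_1,\sigma_2\rangle=\tfrac32\left(\tfrac19-\tfrac13\right)=-\tfrac13 .
\label{overlap}
\end{equation}

Let $d_j(Q)$ be the distance from $Q_j$ in the Agmon metric $\sqrt{2V}\,|dQ|$. All pairs of wells are at the same distance $D$. Shortest paths exist, and a shortest path between two wells meets no third one. We parametrize it by $t\in\mathbb R$ with $|\dot Q|=\sqrt{2V}$. It is then Lipschitz and minimizes the action
\[
\cA[Q]=\int\left(\tfrac12|\dot Q|^2+V\right)dt,
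\]
with value $D$. We do not assume that it is unique.

{\bf Lemma 1.} {\em Along every shortest path from $Q_1$ to $Q_2$ the lowest eigenvalue of $W$ is simple. Its real unit eigenvector, continued from $n_1$, arrives at $-n_2$.}

Let $\mu(M)$ be the largest eigenvalue of $M$ and $\gamma$ its distance to the second one. Let $n,n'$ be corresponding orthonormal eigenvectors. For a real symmetric $B$, using the trial vectors $n\cos\beta\pm n'\sin\beta$ and optimizing $\beta$ gives
\begin{equation}
\mu(M+\kappa B)+\mu(M-\kappa B)-2\mu(M)
\ge\sqrt{\gamma^2+4\kappa^2B_{nn'}^2}-\gamma
\ge\frac{2\kappa^2B_{nn'}^2}{\gamma+\kappa\|B\|}
\label{second}
\end{equation}
for $\kappa>0$.

As $B$ runs through a basis of the range of $M(\cdot)$, we have $\sum_BB_{nn'}^2\ge c$. For $E_e>0$ this is clear, since the range contains all traceless symmetric matrices. For $E_e=0$ the range consists of those with zero diagonal, and the sum vanishes only if $(n\pm n')/\sqrt2$ are cube axes. The ordered eigenvalues of $M$ would then be $\mu\ge-\mu\ge0$, so $M=0$. Compactness on $|M|=1$ gives the bound, and at $M=0$ the pair $n,n'$ can be chosen freely.

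Suppose that $\gamma(t_0)=0$ on a shortest path. Then $\gamma(t)\le C|t-t_0|$. Displace the path by $\pm\kappa\zeta(t)v$, where $M(v)=B$ and $\zeta$ is a smooth bump equal to 1 near $t_0$. By (\ref{second}), the changes of the action, summed over both signs and over $B$, total at most
\[
C\kappa^2-c\kappa^2\ln(1/\kappa).
\]
This is negative for small $\kappa$, which contradicts minimality. So $\gamma>0$ along the path. The path then solves $\ddot Q=\nabla V$ with analytic $V$, and its eigenvector $n(t)$ is analytic.

To find the sign of $n(+\infty)$, we eliminate the lattice as in polaron theory \cite{feynman}. For one mode and $\dot f\in L^2$, Fourier transformation gives
\[
\min_X\int\tfrac12\left[\dot X^2+\omega^2(X-f)^2\right]dt
=\frac{\omega^3}{8}\iint e^{-\omega|t-t'|}\,[f(t)-f(t')]^2\,dt\,dt' .
\]
The minimizer is the convolution of $f$ with $\frac12\omega e^{-\omega|t|}$, so it has the same limits as $f$. Now replace $V$ in $\cA$ by (\ref{square}) and minimize over the lattice path. By cubic symmetry the result is
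\[
\cA_{\rm r}[n]=\int U\,dt+\iint\left[J_e(t-t')|\delta q_d|^2+J_t(t-t')|\delta q_o|^2\right]dt\,dt' ,
\]
where $J_e\ge0$, $J_t>0$, and $\delta$ denotes the difference between the times $t$ and $t'$. Every orbital path joining two different wells has $\cA_{\rm r}\ge D$. The eigenvector along a shortest path has $\cA_{\rm r}=D$.

In terms of $n_\pm=(n_x\pm n_y)/\sqrt2$,
\begin{align*}
|\delta q_d|^2&=\tfrac32[\delta(n_z^2)]^2+2[\delta(n_+n_-)]^2,\\
|\delta q_o|^2&=\tfrac12[\delta(n_+^2-n_-^2)]^2+2[\delta(n_+n_z)]^2+2[\delta(n_-n_z)]^2,
\end{align*}
and $U$ depends only on $n_+^2,n_-^2,n_z^2$. Replacing $(n_+,n_-,n_z)$ by their absolute values therefore cannot increase $\cA_{\rm r}$. It strictly decreases $\cA_{\rm r}$ if $n_+n_z$ or $n_-n_z$ changes sign.

Suppose that $n(+\infty)=+n_2$. Then the analytic function $n_z$ changes sign at an isolated zero. One of $n_\pm$ is nonzero there, so the decrease is strict. The new path runs from $n_1$ to $(1,-1,1)/\sqrt3$, which is a different well, and has $\cA_{\rm r}<D$. This is impossible, and the lemma is proved.

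The shortest paths from $Q_1$ to $Q_2$ fill the compact set $\{d_1+d_2=D\}$. Two of them that meet can be spliced into a third. By Lemma 1 they therefore carry the same eigenvector at the meeting point. The resulting vector field is continuous, because the family of shortest paths is compact and $\gamma$ is bounded below on this set. It thus extends to a neighborhood.

We fix $0<\delta_0<D$ so small that this neighborhood contains the closure of
\[
\Omega=\{d_1+d_2<D+\delta_0\}.
\]
On $\overline\Omega$ we now have $\gamma\ge\gamma_0>0$ and a smooth real unit eigenvector $n(Q)$ with
\begin{equation}
n(Q_1)=n_1,\qquad n(Q_2)=-n_2 .
\label{holo}
\end{equation}

\section{CALCULATION OF THE TUNNELING SPLITTING}
\label{sec:split}

We use the one-well method of Helffer and Sj\"ostrand \cite{hs}. The additional step is to control the direction of the 15-component wave function in its exponentially small tail.

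Fix $0<\epsilon<\delta_0/10$ and put $O_j=\{d_j\le\epsilon\}$. We fill wells 2, 3, and 4 with a smooth potential $\chi\ge0$. It is supported in $O_2\cup O_3\cup O_4$, positive at these three wells, and invariant under the symmetry group of $Q_1$. We take it so small that the Agmon distance $\tilde d_1$ for $V+\chi$ satisfies $\tilde d_1<d_1+\epsilon$ on $O_1\cup O_2$.

Let $\Phi$ be the ground state of $\cH+\chi$, with energy $\cE$. The analysis of Sec.~\ref{sec:strong} applies with a single well, so $\Phi$ is nondegenerate and invariant under the symmetry group of $Q_1$. Let $\phi>0$ be the ground state of the scalar problem
\[
P\phi=0,\qquad P=-\tfrac12h^2\nabla^2+V+\chi-\cE' .
\]
We normalize by $\max\phi=1$ and $\|\Phi\|=\|\phi\|$. Both $\cE$ and $\cE'$ equal $he_1+O(h^2)$.

Three standard estimates will be used, together with Kato's inequality $|\Xi|\nabla^2|\Xi|\ge{\rm Re}\langle\Xi,\nabla^2\Xi\rangle$ for vector functions.

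(i) Uniformly on bounded sets \cite{simon,hs},
\[
\phi=e^{-[\tilde d_1+o(1)]/h},\qquad |\Phi|\le e^{-[d_1-o(1)]/h}.
\]
The upper bounds are Agmon's estimate, which applies to $|\Phi|$ because Kato's inequality makes it a scalar subsolution with energy $O(h)$. The lower bound comes from the Feynman--Kac formula. Away from the well, both need only continuity of the potential.

(ii) On $\overline\Omega$ one has $h|\nabla\phi|\le C\phi$. This follows from the Harnack and gradient estimates on balls of radius $h$.

(iii) For any fixed $\rho$ and a suitable phase, $|\Phi-\phi\,n\otimes\sigma_1|=o(\phi)$ uniformly on the core $|Q-Q_1|\le\rho h^{1/2}$. To see this, note that $\Phi$ differs from the approximate $m=0$ eigenfunction by relative norm $O(h^{5/2}/h^2)$. By Kato's inequality the modulus $v$ of the difference obeys $-\nabla_y^2v\le Cv+o(1)$ at bounded $y$, so it is also small pointwise. The same applies to $\phi$, and the two leading Gaussians coincide.

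{\bf Lemma 2.} {\em Uniformly on $O_1\cup O_2$,}
\begin{equation}
\Phi(Q)=\phi(Q)\left[n(Q)\otimes\sigma_1+o(1)\right].
\label{frozen}
\end{equation}

Put $\Xi=\Phi-\phi\,n\otimes\sigma_1$ and $\xi=|\Xi|$. In $\Omega$,
\[
(\cH+\chi-\cE)\Xi=\left[h^2\nabla\phi\cdot\nabla n+\tfrac12h^2\phi\nabla^2n+(\cE-\cE')\phi\,n\right]\otimes\sigma_1
-h\lambda\phi\,\LS\,(n\otimes\sigma_1).
\]
By (ii) the right-hand side is $O(h)\phi$. Its component along $n$ is only $O(h^2)\phi$, because $n\cdot\nabla n=0$ and $\langle n|{\bf L}|n\rangle=0$.

Let $z\xi$ be the modulus of the part of $\Xi$ orthogonal to $n$. Then $\langle\Xi,(W-V)\Xi\rangle\ge\gamma_0z^2\xi^2$ and $|\langle\Xi,\LS\,\Xi\rangle|\le Cz\xi^2$. Where $\xi>0$, Kato's inequality gives
\[
P\xi\le-\gamma_0z^2\xi+C(hz+h^2)(\xi+\phi).
\]
Fix $0<a<1$. Maximizing over $z$, we obtain
\begin{equation}
\left(P-C_1h^2/a^2\right)\xi\le0\qquad\text{wherever }\xi>a\phi,
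\label{sub}
\end{equation}
with $C_1$ independent of $a$ and $h$.

We construct two supersolutions of the operator in (\ref{sub}). By (\ref{quad}) we can choose $\rho=\rho(a)$ so that, for small $h$, $V+\chi-\cE'\ge C_1h/a^2$ in $\Omega$ outside the core. In that region
\[
P\phi^{1-h}=h\left[V+\chi-\cE'+\tfrac12(1-h)h^2|\nabla\ln\phi|^2\right]\phi^{1-h}
\ge\frac{C_1h^2}{a^2}\,\phi^{1-h}.
\]
So $\phi^{1-h}$ is the first supersolution.

The second one handles the boundary of $\Omega$. The function $u_0=D+\delta_0-d_2$ equals $d_1$ on $\partial\Omega$ and satisfies $|\nabla u_0|^2\le2V$ almost everywhere. Flatten it near its values at $Q_1$ and $Q_2$, multiply it by a factor slightly below 1, subtract $3\epsilon/2$, and mollify. This gives a smooth $u$ on $\overline\Omega$ with
\[
u_0-2\epsilon\le u\le u_0-\epsilon,
\]
which is constant near $Q_1$ and $Q_2$ and has $|\nabla u|^2<2V$ except at these two points. Since
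\[
Pe^{-u/h}=\left(V+\chi-\cE'-\tfrac12|\nabla u|^2+\tfrac12h\nabla^2u\right)e^{-u/h},
\]
the function $e^{-u/h}$ is a supersolution outside the core for small $h$.

Let $Z=a\phi^{1-h}+e^{-u/h}$, so that $Z>a\phi$. For small $h$ we have $\xi\le Z$ on the core by (iii), and on $\partial\Omega$ by (i). Suppose that $\xi-Z$ had a positive maximum elsewhere in $\Omega$. Then (\ref{sub}) would apply there and give $(P-C_1h^2/a^2)(\xi-Z)\le0$. This is impossible, since at such a maximum the kinetic term is nonnegative and the potential term is positive. Hence $\xi\le Z$ throughout $\Omega$.

By (i), $\phi^{-h}\le C$ on $\Omega$, with $C$ independent of $a$. On $O_1$ we have $u\ge\delta_0-3\epsilon$ and $\phi\ge e^{-2\epsilon/h}$. On $O_2$ we have $u\ge D+\delta_0-3\epsilon$ and $\phi\ge e^{-(D+2\epsilon)/h}$. So $\xi\le[Ca+o(1)]\phi$ on both sets. Since $a$ is arbitrary, the lemma follows.

We can now evaluate the splitting. Let $\Phi_j$ and $\phi_j$ be the symmetry images of $\Phi/\|\Phi\|$ and $\phi/\|\phi\|$ in well $j$. The combination $\Phi_1+\Phi_2+\Phi_3+\Phi_4$ belongs to $\Gamma_{1g}$, and $\Phi_1+\Phi_2-\Phi_3-\Phi_4$ belongs to one row of $\Gamma_{5g}$. By symmetry all off-diagonal elements of $\cH-\cE$ between the $\Phi_j$ are equal to the real number
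\[
T=\langle\Phi_2|\cH-\cE|\Phi_1\rangle=-\int\chi\,\langle\Phi_2,\Phi_1\rangle\,dQ .
\]

By (i), the overlaps of different $\Phi_j$ tend to zero. Also by (i), the diagonal elements of $\cH-\cE$, the squared residuals $\|(\cH-\cE)\Phi_j\|^2$, and the contributions of $O_3$ and $O_4$ to $T$ are all at most $e^{-[2D-2\epsilon-o(1)]/h}$ in magnitude.

In each of the two symmetry sectors, the second level lies at least $ch^2$ above $\cE$, by (\ref{levels}). Temple's inequality \cite{rs} bounds the error of a Rayleigh quotient by the energy variance divided by the distance to the second level. The Rayleigh quotients of our two combinations are, to leading order, $\cE+3T$ and $\cE-T$. Therefore
\begin{equation}
h\left[\cE(\Gamma_{1g})-\cE(\Gamma_{5g})\right]=[4+o(1)]\,T+O\!\left(e^{-(2D-3\epsilon)/h}\right),
\label{temple}
\end{equation}
where the energies on the left are those of the unscaled Hamiltonian.

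On $O_2$, Lemma 2 and its image under the rotation that takes $n_1$ to $n_2$ give
\[
\Phi_1=\phi_1\left[n(Q)\otimes\sigma_1+o(1)\right],\qquad
\Phi_2=\phi_2\left[-n(Q)\otimes\sigma_2+o(1)\right].
\]
The minus sign comes from (\ref{holo}). Put
\[
I=\int_{O_2}\chi\,\phi_1\phi_2\,dQ .
\]
By (i), $e^{-(D+5\epsilon)/h}\le I\le e^{-(D-\epsilon)/h}$ for small $h$. Since $8\epsilon<D$, all the exponential errors above are $o(I)$. Thus (\ref{temple}) becomes
\begin{equation}
h\left[\cE(\Gamma_{1g})-\cE(\Gamma_{5g})\right]=4I\left[\langle\sigma_2,\sigma_1\rangle+o(1)\right].
\label{final}
\end{equation}
The same calculation without spin uses the same scalar functions and gives $h\Delta_0=4I[1+o(1)]$. Since $\epsilon$ is arbitrary, $h\ln\Delta_0\to-D$. Inserting (\ref{overlap}) into (\ref{final}) gives (\ref{main}) and completes the proof of Result 3.

The value $S=2$ entered only through the constant in (\ref{eff}), the symmetry labels, and the overlap (\ref{overlap}). For any integer spin the factor $-1/3$ is replaced by the Legendre polynomial $P_S(-1/3)$. The singlet therefore also lies lowest for $S=1$.

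\section{CONCLUSION}

The relaxation around a high-spin Fe$^{2+}$ ion at a cubic site has been determined with spin--orbit coupling, for any number of modes and without an imposed symmetry. In the linear model, a relaxation computed without spin--orbit coupling has the correct pattern, and its amplitude must be multiplied by the factor $\eta$ of Eq.~(\ref{eta}).

With quantum nuclei the two types of coupling behave differently. Tetragonal coupling, the case considered for MgO in Ref.~\cite{korotin}, always leaves a $\Gamma_{5g}$ ground level. Strong and predominantly trigonal coupling gives a $\Gamma_{1g}$ singlet, so Ham's rule does not extend to cubic ions with spin--orbit coupling.

These results concern an isolated $^5T_{2g}$ term, and no material constants have been recomputed. The proof gives no numerical value for the coupling at which the levels cross. It also does not settle the ground-state symmetry at intermediate coupling with $E_t>0$. The observed $\Gamma_{5g}$ level of MgO:Fe$^{2+}$ shows that this crystal lies outside the singlet regime.

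\end{document}
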